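\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbf{1}}
\newcommand{\const}{\mathrm{const}\ }
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cTF}{c_{d,s}^{\rm TF}}
\newcommand{\Neu}{{\rm Neu}}
\newcommand{\Dir}{{\rm Dir}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The fermionic Hardy constant via bracketing]{The fermionic Hardy constant for many particles via Dirichlet--Neumann bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\kappa_N$ be the best constant in $\sum_n (-\Delta_n)^s \geq \kappa_N \sum_{n<m} |X_n-X_m|^{-2s}$ on antisymmetric functions of $N$ variables in $\R^d$. For $0<s<\frac d2$ and $s\leq 1$, Frank, Hoffmann-Ostenhof, Laptev and Solovej identified the limit of $N^{1-\frac{2s}d}\kappa_N$. We give a short and elementary proof of their theorem, based on a decomposition of the configuration space into dyadic cubes. The method also covers $1<s<\frac d2$.
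\end{abstract}

\maketitle

\section{Introduction and main result}

According to Hardy's inequality, the Laplacian on $\R^d$, $d\geq 3$, dominates a positive multiple of $|x|^{-2}$. In the many-particle version, studied in \cite{HO2LaTi}, the kinetic energy of $N\geq 2$ particles with positions $X=(X_1,\ldots,X_N)\in\R^{dN}$ dominates a pair interaction with the same scaling. For $0<s<\frac d2$ the quantities to be compared are
$$
T[u] := \sum_{n=1}^N \int_{\R^{dN}} |(-\Delta_n)^{\frac s2} u|^2\,dX
\qquad\text{and}\qquad
W(X) := \sum_{1\leq n<m\leq N} \frac1{|X_n-X_m|^{2s}} \,.
$$
Here $u$ belongs to $\dot H^s(\R^{dN})$, the completion of $C_c^\infty(\R^{dN})$ in the norm $T^{1/2}$. The particles are fermions if $u$ is \emph{antisymmetric}, meaning that it changes sign when two of the $X_n$ are exchanged. This paper is about the growth or decay with $N$ of
$$
\kappa_N^{(d,s)} := \inf_{\substack{0\neq u\in\dot H^s(\R^{dN}) \\ \text{antisymmetric}}} \frac{T[u]}{\int_{\R^{dN}} W|u|^2\,dX} \,.
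$$

Throughout we abbreviate $\theta:=\frac{2s}d\in(0,1)$. The answer involves the constant
$$
\tau_{d,s} := \inf_{\rho} \frac{\int_{\R^d}\rho^{1+\theta}\,dx \left(\int_{\R^d}\rho\,dx\right)^{1-\theta}}{D[\rho]} \,,
\qquad
D[\rho] := \frac12 \iint_{\R^d\times\R^d} \frac{\rho(x)\,\rho(y)}{|x-y|^{2s}}\,dx\,dy \,,
$$
where $\rho$ runs through the nonnegative, nonzero functions in $L^1\cap L^{1+\theta}(\R^d)$. It is positive by the inequalities of H\"older and of Hardy--Littlewood--Sobolev \cite[Theorem 4.3]{LiLo}. Writing $\omega_d$ for the volume of the unit ball in $\R^d$, we also need the Thomas--Fermi constant
$$
\cTF := \frac{(2\pi)^{2s}\,\omega_d^{-\theta}}{1+\theta} = \frac{(4\pi)^s}{1+\frac{2s}d}\,\Gamma(1+\tfrac d2)^{\frac{2s}d} \,.
$$

\begin{theorem}\label{main}
For $d\geq 1$ and $0<s<\frac d2$ one has
$$
\lim_{N\to\infty} N^{1-\frac{2s}d}\,\kappa_N^{(d,s)} = \tau_{d,s}\,\cTF \,.
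$$
\end{theorem}

\begin{remarks}
(a) For $s\leq 1$ this is the theorem of Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite[Theorem 1]{FHLS}. The case $d=3$, $s=\frac12$ goes back to Lieb and Yau \cite{LiYa1}, who built on work of Lieb and Thirring \cite{LiTh84}. Our contribution is the proof, which for $s\leq 1$ is contained in Sections \ref{sec:lower} and \ref{sec:upper}.\\
(b) The validity for $s>1$ was conjectured in \cite{FHLS}, and versions of the two estimates responsible for the restriction there have since been proved for $s>1$; see \cite[Propositions 5 and 9]{Vi}. In our approach one only has to replace the Laplacian on a cube by a polyharmonic operator. This is done in Appendix \ref{sec:higher}.\\
(c) In addition to the theorem, the proof in \cite{FHLS} gives a rate of convergence, $\mathcal O(N^{-s(d-2s)/d^2})$. We do not recover this rate.\\
(d) In the borderline case $s=\frac d2$ the constant is of order $(\ln N)^{-1}$. The sharp asymptotics were recently found by Schulz \cite{Sc} for $d=2$ and by Visconti \cite{Vi} for all $d$.
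\end{remarks}

We now describe the proof and its relation to earlier work. The obstacle in the lower bound is scale invariance: a wave function may be a superposition of configurations of very different sizes, so no length scale can be fixed in advance. In \cite{LiYa1,FHLS,Vi} this is handled by the method of L\'evy-Leblond \cite{LL}, in which some particles are frozen and act as nuclei for the others. In \cite{FHLS} that method is combined with an electrostatic inequality derived from the Fefferman--de la Llave formula \cite{FedlL}, with coherent states, with the Lieb--Thirring inequality and with a nearest neighbor bound from \cite{LiYa2}. The upper bound there uses coherent states, a representation theorem for density matrices and an inequality of Lieb--Oxford type.

Of these tools we keep only a nearest neighbor bound, for which we give a short direct proof. Our idea is to \emph{let each configuration choose its own length scale}. Given $X$, we take the coarsest dyadic grid in $\R^d$ in which no cube contains more than a small fraction of the particles. This rule partitions $\R^{dN}$ into cubes, on each of which the histogram $\rho$ of the particles is a fixed function. Neumann bracketing bounds the kinetic energy from below by essentially $\cTF\int\rho^{1+\theta}$. Pairs that are many grid lengths apart contribute essentially at most $D[\rho]$ to $W$, and the definition of $\tau_{d,s}$ compares these two quantities. The remaining pairs are negligible, since each particle has few close partners. The upper bound comes from Dirichlet eigenfunctions of cubes and needs no exchange estimate.

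Several ingredients have a long history. Bracketing with boxes of a fixed size is how Hertel and Thirring \cite{HeTh} and Lieb and Simon \cite{LiSi} derived Thomas--Fermi theory. The local use of the Pauli principle through Neumann eigenvalues is due to Dyson and Lenard \cite{DyLe}. Lundholm and Solovej \cite{LuSo} combined it with a dyadic stopping rule, governed by the one-particle density of $u$ rather than by the configuration. Closest to us in technique is the work of Schulz \cite{Sc} on $d=2$, $s=1$. He represents $W$ by a formula of Fefferman--de la Llave type and uses Neumann eigenvalue sums for highly occupied dyadic squares and a nearest neighbor bound for the other squares. Finally, the splitting into low and high momenta in the proof of Proposition \ref{neighbors} is modeled on Rumin's proof of the Lieb--Thirring inequality \cite{Ru}, and the telescoping sum there is familiar from Littlewood--Paley theory.


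\section{Lower bound}\label{sec:lower}

In this section we show that
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty} N^{1-\theta}\,\kappa_N^{(d,s)} \geq \tau_{d,s}\,\cTF \,.
\end{equation}
By density and Fatou's lemma it is enough to bound the Hardy quotient of antisymmetric functions $u\in C_c^\infty(\R^{dN})$, and $u$ denotes such a function throughout the section. We write $\|\cdot\|$ for the $L^2$-norm. Constants that are denoted by `const' or implied by $\lesssim$ depend only on $d$ and $s$.

We use the Pauli principle in the following form. Let $h\geq 0$ be a one-particle operator with an orthonormal basis of eigenfunctions. On antisymmetric functions of $M$ variables, $h_1+\ldots+h_M$ is diagonalized by Slater determinants. It is therefore at most $\Tr h$ and, if $h$ has discrete spectrum, at least the sum of the $M$ lowest eigenvalues of $h$.

\subsection{Interaction with the $K$ nearest neighbors}

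Let $\delta_{n,1}(X)\leq\ldots\leq\delta_{n,N-1}(X)$ be the distances $|X_n-X_m|$, $m\neq n$, in increasing order, and put
$$
W_K(X) := \sum_{n=1}^N \sum_{k=1}^K \delta_{n,k}(X)^{-2s} \,.
$$

\begin{proposition}\label{neighbors}
Let $0<s<\frac d2$ and $1\leq K\leq N-1$. Then
$$
\int_{\R^{dN}} W_K\,|u|^2\,dX \lesssim K^{1-\theta}\,T[u] \,.
$$
\end{proposition}

The case $K=1$ is known, with other proofs; see \cite[Corollary 2]{FedlL}, \cite[Theorem 5]{LiYa2} and \cite[Proposition 9]{Vi}. For $K=N-1$ and $s\leq 1$, see \cite[Appendix A]{FHLS}.

\begin{proof}
Let $p_n:=-i\nabla_n$. The nonincreasing function $\nu(t):=\|\1(|p_n|>t)\,u\|$ does not depend on $n$. We fix $r>0$ and set $\chi:=\1(|X_1-X_2|<r)$ and, for $j\geq 0$,
$$
t_j := 2^{-j}K^{\frac1d}\,r^{-1} \,,\qquad P_j := \1(|p_1|\leq t_j) \,,\qquad P_j' := \1(|p_2|\leq t_j) \,.
$$
For a ball $B\subset\R^d$ of radius $r$, the one-particle operator $\1(|p|\leq t_j)\,\1_B\,\1(|p|\leq t_j)$ has trace $(2\pi)^{-d}\omega_d^2\,(rt_j)^d\leq 2^{-jd}K$, because $\omega_d\leq 2^d$. Suppose that $v\in L^2(\R^{dN})$ is antisymmetric in the variables other than $X_1$. Applying the Pauli principle for fixed $X_1$, with $B$ centered at $X_1$, we get
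\begin{equation}\label{eq:pauli}
(N-1)\,\|\chi P_j' v\|^2 \leq 2^{-jd}K\,\|v\|^2 \,.
\end{equation}
The same holds with $P_j$ in place of $P_j'$ if $v$ is antisymmetric in the variables other than $X_2$.

Put $P_{-1}':=1$. Since $P_jP_{j-1}'u\to 0$ as $j\to\infty$, we have
$$
P_0u = \sum_{j\geq 0} \left( P_jP_{j-1}' - P_{j+1}P_j' \right)u
= \sum_{j\geq 0} \left( P_j\,(P_{j-1}'-P_j')u + P_j'\,(P_j-P_{j+1})u \right).
$$
The functions $(P_{j-1}'-P_j')u$ and $(P_j-P_{j+1})u$ are antisymmetric in the variables other than $X_2$ and $X_1$, respectively, and both have norm at most $\nu(t_{j+1})$. Let $J_r(X):=\#\{m\geq 2: |X_1-X_m|<r\}$. As $|P_0u|$ is symmetric in $X_2,\ldots,X_N$, inequality \eqref{eq:pauli} gives
$$
\|J_r^{1/2}P_0u\| = \sqrt{N-1}\,\|\chi P_0u\| \leq 2\sqrt K\,\sum_{j\geq 0} 2^{-\frac{jd}2}\,\nu(t_{j+1}) \,.
$$
Moreover, $\|u-P_0u\|\leq\nu(t_1)$. Hence, by the triangle inequality,
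\begin{equation}\label{eq:fixedr}
\big\|\min\{J_r,K\}^{1/2}\,u\big\| \leq 3\sqrt K\,\sum_{j\geq 0} 2^{-\frac{jd}2}\,\nu\big(2^{-j-1}K^{\frac1d}\,r^{-1}\big) \,.
\end{equation}

It remains to integrate over $r$ with respect to $d\sigma(r):=2s\,r^{-2s-1}\,dr$. For $a>0$ we have $\sigma((a,\infty))=a^{-2s}$. Since $\min\{J_r,K\}=\sum_{k=1}^K\1(\delta_{1,k}<r)$, and by Plancherel's theorem,
$$
\int_0^\infty \min\{J_r,K\}\,d\sigma(r) = \sum_{k=1}^K \delta_{1,k}^{-2s}
\qquad\text{and}\qquad
\int_0^\infty \nu(a/r)^2\,d\sigma(r) = a^{-2s}\,\frac{T[u]}N \,.
$$
Therefore \eqref{eq:fixedr} and the triangle inequality in $L^2(d\sigma)$ yield
$$
\left( \frac1N \int_{\R^{dN}} W_K\,|u|^2\,dX \right)^{\frac12}
\leq 3\cdot 2^s\,K^{\frac12-\frac sd}\,\sum_{j\geq 0} 2^{-j(\frac d2-s)} \left( \frac{T[u]}N \right)^{\frac12}.
$$
The series converges because $s<\frac d2$.
\end{proof}

\subsection{Eigenvalues of a cube}

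From here until the end of Section \ref{sec:upper} we assume that $s\leq 1$. For a cube $Q\subset\R^d$ of side $\ell$, let $-\Delta_Q^\Neu$ and $-\Delta_Q^\Dir$ be the Neumann and the Dirichlet Laplacian. Their $s$-th powers have the eigenvalues $(\pi|k|/\ell)^{2s}$ with $k\in\N_0^d$ and $k\in\N^d$, respectively. We denote the sums of the $M$ lowest ones by $\ell^{-2s}E^\Neu(M)$ and $\ell^{-2s}E^\Dir(M)$. In both cases the number of $k$ with $\pi|k|\leq t$ is asymptotic to $\omega_d(t/2\pi)^d$. So for $\ell=1$ the $i$-th eigenvalue is asymptotic to $(2\pi)^{2s}(i/\omega_d)^\theta$, and summation gives
\begin{equation}\label{eq:weyl}
\lim_{M\to\infty} \frac{E^\Neu(M)}{M^{1+\theta}} = \lim_{M\to\infty} \frac{E^\Dir(M)}{M^{1+\theta}} = \cTF \,.
\end{equation}

\subsection{Neumann bracketing in configuration space}

A \emph{dyadic cube} of side $\ell\in 2^\Z$ is a set $\ell(z+[0,1)^d)$ with $z\in\Z^d$. A \emph{cell} is a product $C=Q_1\times\cdots\times Q_N$ of dyadic cubes with a common side $\ell_C$. Thus cells are the dyadic cubes of $\R^{dN}$, and any two of them are nested or disjoint. The \emph{occupation numbers} of $C$ are
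$$
N_Q(C) := \#\{n:\ Q_n=Q\} \,,
$$
where $Q$ runs through the dyadic cubes of side $\ell_C$.

\begin{lemma}\label{bracketing}
For every family $\mathcal F$ of pairwise disjoint cells,
$$
T[u] \geq \sum_{C\in\mathcal F} \ell_C^{-2s}\,\sum_Q E^\Neu(N_Q(C)) \int_C |u|^2\,dX \,.
$$
\end{lemma}

\begin{proof}
Let $h_Q:=(-\Delta_Q^\Neu)^s$ and $h_{\R^d}:=(-\Delta)^s$. If $Q$ is a cube or all of $\R^d$ and is tiled by cubes $Q'$, then $-\Delta_Q^\Neu\geq\bigoplus_{Q'}(-\Delta_{Q'}^\Neu)$ in the sense of forms. The L\"owner--Heinz theorem \cite{He} states that $H\geq H'\geq 0$ implies $H^\alpha\geq (H')^\alpha$ for self-adjoint operators and $0<\alpha\leq 1$. Thus
\begin{equation}\label{eq:onebody}
h_Q \geq \bigoplus_{Q'} h_{Q'} \,.
\end{equation}
For a cell $C=Q_1\times\cdots\times Q_N$ let
$$
T_C := \sum_{n=1}^N \big\| h_{Q_n}^{1/2}\,(u|_C) \big\|_{L^2(C)}^2 \,,
$$
where $h_{Q_n}$ acts on the variable $X_n$. (For $s=1$ this is just $\int_C|\nabla u|^2\,dX$.) Using \eqref{eq:onebody} in each variable, we see that $T[u]$ is at least the sum of $T_C$ over all cells of any given side, and that $T_C$ is at least the sum of $T_{C'}$ over the cells $C'\subset C$ of side $\ell_C/2$.

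We may assume that $\mathcal F$ is finite. Start from the tiling of $\R^{dN}$ by cells of the largest side occurring in $\mathcal F$, and keep subdividing every cell that properly contains a member of $\mathcal F$. After finitely many steps we reach a tiling that includes $\mathcal F$. Hence $T[u]\geq\sum_{C\in\mathcal F}T_C$.

Finally, for each $Q$ the function $u|_C$ is antisymmetric in the $N_Q(C)$ variables $X_n$ with $Q_n=Q$. By the Pauli principle, the corresponding terms of $T_C$ add up to at least $\ell_C^{-2s}E^\Neu(N_Q(C))\int_C|u|^2\,dX$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}

We fix an integer $A\geq 2$ and $0<\epsilon<\frac12\cTF$, set $\eta:=A^{-1}(2A+1)^{-d}$, and assume that $N\geq\eta^{-1}$.

\medskip

\emph{Step 1. Choice of the cells.} Call a cell \emph{admissible} if all its occupation numbers are at most $\eta N$. Let $X_1,\ldots,X_N$ be distinct. Every sufficiently small cell containing $X$ is admissible. No sufficiently large one is, because the points then lie in the $2^d$ cubes touching the origin and $\eta<2^{-d}$. Consequently, the family $\mathcal F$ of maximal admissible cells is a partition of $\R^{dN}$ up to a null set. If $C\in\mathcal F$, then the cell of side $2\ell_C$ containing $C$ is not admissible, and so
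\begin{equation}\label{eq:stopping}
2^{-d}\eta N < \max_Q N_Q(C) \leq \eta N \,.
\end{equation}
With $C=Q_1\times\cdots\times Q_N\in\mathcal F$ we associate the histogram $\rho_C:=\ell_C^{-d}\sum_{n=1}^N\1_{Q_n}$. It satisfies
$$
\int_{\R^d}\rho_C\,dx = N
\qquad\text{and}\qquad
\int_{\R^d}\rho_C^{1+\theta}\,dx = \ell_C^{-2s}\sum_Q N_Q(C)^{1+\theta} \,.
$$

\medskip

\emph{Step 2. The kinetic energy.} By \eqref{eq:weyl} there is a $b_\epsilon>0$ such that $E^\Neu(M)\geq(\cTF-\epsilon)M^{1+\theta}-b_\epsilon M$ for all $M\in\N_0$. Let $N$ be so large that $b_\epsilon N\leq\epsilon\,(2^{-d}\eta N)^{1+\theta}$. Then the first inequality in \eqref{eq:stopping} gives $b_\epsilon\sum_Q N_Q(C)\leq\epsilon\sum_Q N_Q(C)^{1+\theta}$ for every $C\in\mathcal F$. From Lemma \ref{bracketing} and the definition of $\tau_{d,s}$ we obtain
\begin{equation}\label{eq:kinetic}
\begin{split}
T[u] & \geq (\cTF-2\epsilon) \sum_{C\in\mathcal F} \int_{\R^d}\rho_C^{1+\theta}\,dx \int_C|u|^2\,dX \\
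& \geq (\cTF-2\epsilon)\,\tau_{d,s}\,N^{\theta-1} \sum_{C\in\mathcal F} D[\rho_C] \int_C|u|^2\,dX \,.
\end{split}
\end{equation}

\medskip

\emph{Step 3. The interaction.} Let $X\in C\in\mathcal F$ and $\ell:=\ell_C$. If $|X_n-X_m|\geq A\ell$, then $|x-y|\leq(1+2\sqrt d/A)\,|X_n-X_m|$ for all $x\in Q_n$ and $y\in Q_m$. Therefore
$$
\frac1{|X_n-X_m|^{2s}} \leq \Big(1+\frac{2\sqrt d}A\Big)^{2s}\,\ell^{-2d}\iint_{Q_n\times Q_m}\frac{dx\,dy}{|x-y|^{2s}} \,.
$$
On the other hand, the open ball of radius $A\ell$ around $X_n$ meets at most $(2A+1)^d$ dyadic cubes of side $\ell$. By the second inequality in \eqref{eq:stopping} it contains at most $K:=\lfloor N/A\rfloor$ particles. So all pairs with $|X_n-X_m|<A\ell$ are accounted for in $W_K(X)$. Altogether,
\begin{equation}\label{eq:potential}
W(X) \leq \Big(1+\frac{2\sqrt d}A\Big)^{2s} D[\rho_C] + W_K(X)
\qquad\text{for}\ X\in C\in\mathcal F \,.
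\end{equation}

\medskip

\emph{Step 4. Conclusion.} We integrate \eqref{eq:potential} against $|u|^2$ and apply \eqref{eq:kinetic} and Proposition \ref{neighbors}. The result is
$$
\int_{\R^{dN}} W|u|^2\,dX \leq \left( \frac{(1+2\sqrt d/A)^{2s}}{(\cTF-2\epsilon)\,\tau_{d,s}} + \const A^{\theta-1} \right) N^{1-\theta}\,T[u]
$$
for all $N$ above a threshold that does not depend on $u$. Letting first $N\to\infty$ and then $A\to\infty$ and $\epsilon\to 0$ proves \eqref{eq:lower}.
\qed


\section{Upper bound}\label{sec:upper}

To finish the proof for $s\leq 1$, we show that
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty} N^{1-\theta}\,\kappa_N^{(d,s)} \leq \tau_{d,s}\,\cTF \,.
\end{equation}
The trial function is the classical one, with a prescribed number of particles in each box; compare \cite{HeTh,LiSi}.

\subsection{A trial function}

Let $0\leq\rho\in L^{1+\theta}(\R^d)$ have compact support and integral one. We fix $\ell\in 2^\Z$ and put $m_Q:=\int_Q\rho\,dx$ for the dyadic cubes $Q$ of side $\ell$. Only finitely many $m_Q$ are nonzero. Rounding each $Nm_Q$ up or down, we find integers $N_Q\geq 0$ with $\sum_Q N_Q=N$ and $|N_Q-Nm_Q|<1$.

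In each $Q$ take the $N_Q$ lowest eigenfunctions of $-\Delta_Q^\Dir$ and extend them by zero. This gives orthonormal functions $\phi_1,\ldots,\phi_N\in H^1(\R^d)$. Their Slater determinant $u(X):=(N!)^{-1/2}\det(\phi_i(X_n))$ is antisymmetric, normalized and belongs to $H^s(\R^{dN})$. By Jensen's inequality in Fourier space,
\begin{equation}\label{eq:jensen}
T[u] = \sum_{i=1}^N \|(-\Delta)^{\frac s2}\phi_i\|^2 \leq \sum_{i=1}^N \|\nabla\phi_i\|^{2s} = \ell^{-2s}\sum_Q E^\Dir(N_Q) \,.
\end{equation}
Wherever $u(X)\neq 0$, each $Q$ contains exactly $N_Q$ of the points $X_n$, and hence
\begin{equation}\label{eq:trialpot}
W(X) \geq \frac12\sum_{Q,Q'} \frac{N_Q\,N_{Q'}}{\diam(Q\cup Q')^{2s}} - \frac N{2\,(\sqrt d\,\ell)^{2s}} \,.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{main}}

We let $N\to\infty$ with $\rho$ and $\ell$ fixed. By \eqref{eq:jensen}, \eqref{eq:weyl} and H\"older's inequality on each cube,
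$$
\limsup_{N\to\infty} \frac{T[u]}{N^{1+\theta}} \leq \cTF\,\ell^{-2s}\sum_Q m_Q^{1+\theta} \leq \cTF\int_{\R^d}\rho^{1+\theta}\,dx \,.
$$
Since $\diam(Q\cup Q')\leq|x-y|+2\sqrt d\,\ell$ for $x\in Q$ and $y\in Q'$, inequality \eqref{eq:trialpot} gives
$$
\liminf_{N\to\infty} \frac1{N^2}\int_{\R^{dN}} W|u|^2\,dX \geq \frac12\iint_{\R^d\times\R^d} \frac{\rho(x)\,\rho(y)}{(|x-y|+2\sqrt d\,\ell)^{2s}}\,dx\,dy \,.
$$
As $\ell\to 0$, the right side increases to $D[\rho]$. Thus
$$
\limsup_{N\to\infty} N^{1-\theta}\,\kappa_N^{(d,s)} \leq \cTF\,\frac{\int_{\R^d}\rho^{1+\theta}\,dx}{D[\rho]} \,.
$$
By monotone convergence and homogeneity, the infimum defining $\tau_{d,s}$ may be restricted to compactly supported $\rho$ of integral one. This proves \eqref{eq:upper}.
\qed


\appendix

\section{The case $s>1$}\label{sec:higher}

Let $1<s<\frac d2$ and let $q$ be the smallest integer larger than $\frac d2$. For a cube $Q$, let $L_Q^\Neu$ and $L_Q^\Dir$ be the operators in $L^2(Q)$ generated by the form
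$$
\|\nabla^q v\|^2 := \sum_{i_1,\ldots,i_q=1}^d \int_Q |\partial_{i_1}\cdots\partial_{i_q}v|^2\,dx
$$
on $H^q(Q)$ and on $H_0^q(Q)$, respectively. On $\R^d$ this form generates $(-\Delta)^q$. We repeat Sections \ref{sec:lower} and \ref{sec:upper} with $(L_Q^\Neu)^{s/q}$ and $(L_Q^\Dir)^{s/q}$ in place of $(-\Delta_Q^\Neu)^s$ and $(-\Delta_Q^\Dir)^s$. The eigenvalues again scale like $\ell^{-2s}$. Since $s/q\leq 1$, inequality \eqref{eq:onebody} holds with the same proof, and so does \eqref{eq:jensen} with $\|\nabla^q\phi_i\|^{2s/q}$ in place of $\|\nabla\phi_i\|^{2s}$. The only other property that we used is \eqref{eq:weyl}. It follows as before from Weyl's law for these operators, which is classical and whose proof we recall.

\begin{lemma}
Let $Q$ be the unit cube and let $\mathcal N^\Neu(t)$ and $\mathcal N^\Dir(t)$ count the eigenvalues of $L_Q^\Neu$ and $L_Q^\Dir$ in $[0,t^{2q}]$. Then both are asymptotic to $\omega_d(t/2\pi)^d$ as $t\to\infty$.
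\end{lemma}

\begin{proof}
Comparison with periodic boundary conditions shows that
$$
\mathcal N^\Dir(t) \leq \#\{k\in\Z^d:\ 2\pi|k|\leq t\} \leq \mathcal N^\Neu(t) \,.
$$
It therefore suffices to prove that, for each $0<\epsilon<\frac12$ and all large $t$,
\begin{equation}\label{eq:dn}
\mathcal N^\Neu(t) \leq \mathcal N^\Dir((1+\epsilon)t) + \const \epsilon\,t^d \,.
\end{equation}
Let $t\geq 1$ and let $V$ be the spectral subspace of $L_Q^\Neu$ for $[0,t^{2q}]$. For $v\in V$ we have $\|\nabla^qv\|\leq t^q\|v\|$. Since $q>\frac d2$, the Gagliardo--Nirenberg inequalities on $Q$ then give $\|\nabla^jv\|\lesssim t^j\|v\|$ for $j<q$ and $\|v\|_\infty\lesssim t^{d/2}\|v\|$. By the last bound, an orthonormal basis $(v_i)$ of $V$ satisfies $\sum_i|v_i(x)|^2\lesssim t^d$ for all $x\in Q$.

Choose a smooth $0\leq\zeta\leq 1$, compactly supported in the interior of $Q$, with $\int_Q(1-\zeta^2)\,dx\leq\epsilon^2$. The nonnegative form $\int_Q(1-\zeta^2)|v|^2\,dx$ on $V$ has trace $\lesssim\epsilon^2t^d$. Hence $\|\zeta v\|^2\geq(1-\epsilon)\|v\|^2$ on a subspace $V'\subset V$ of codimension $\lesssim\epsilon\,t^d$. For $v\in V'$ and large $t$, the product rule gives, with a constant $b_\zeta$ independent of $t$ and $v$,
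$$
\|\nabla^q(\zeta v)\| \leq (t^q+b_\zeta\,t^{q-1})\,\|v\| \leq (1+\epsilon)\,t^q\,\|\zeta v\| \,.
$$
Here we used $(1-\epsilon)^{-1/2}<1+\epsilon$. The space $\zeta V'\subset H_0^q(Q)$ has the same dimension as $V'$, so \eqref{eq:dn} follows from the min-max principle.
\end{proof}

This completes the proof of Theorem \ref{main} for all $0<s<\frac d2$.


\end{document}
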